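\documentclass[aps,prl,twocolumn,amsmath]{revtex4}
\usepackage{amssymb}
\newcommand*{\cA}{{\cal A}}
\newcommand*{\cH}{{\cal H}}
\newcommand*{\cZ}{{\cal Z}}
\newcommand*{\tr}{\mathrm{tr}\,}

\begin{document}

\title{Order parameter statistics in the open critical quantum Ising chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The universal distribution of the order parameter at a quantum critical point depends on the boundary conditions. For the quantum Ising chain it has been known exactly only on a ring. We determine it for the ground state of the open chain with every combination of free and fixed ends, and for the first excited state of the free chain. The solution starts from the lattice, and expresses each moment as the trace of an integral operator that is triangular on Jack polynomials. The Kondo partition functions describing the ring are recovered as limits of the same generating function.
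\end{abstract}

\maketitle

A critical system is sensitive to its boundaries however large it is. The distribution of the total order parameter $M$, measured in units of its width, tends to a non-Gaussian form that depends on both the \emph{universality class} and the \emph{boundary conditions}~\cite{binder}. So do the amplitude ratios
\begin{equation*}
\cA_{2n}=\langle M^{2n}\rangle/\langle M^2\rangle^n ,
\end{equation*}
which are widely used to locate and identify critical points.

For the critical quantum Ising chain, Eisler, R\'acz and van Wijland found numerically that periodic, antiperiodic and free boundary conditions give three different scaling functions~\cite{eisler}. Lamacraft and Fendley then solved the ring, in its ground state and first excited state~\cite{LF}. They identified the generating function of $M$ with the partition function $\cZ_K$ of the anisotropic Kondo problem~\cite{AY}. Later work has treated the transverse magnetization~\cite{groha} and the order parameter after a quench~\cite{collura}, and has applied the Kondo mapping to magnetic line defects~\cite{albert}. To our knowledge the open chain has remained unsolved. The difficulty is that the mapping turns the circumference of the ring into an inverse temperature. An open chain has no periodic direction, so the thermodynamic Bethe ansatz and the functional relations for $\cZ_K$ are not available.

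Here we solve the open chain by a different method. Its spin correlators turn out to be \emph{squares} of the kernel of a classical integral operator, whose singular values can be found exactly. This gives every moment for every conformal boundary condition. It also gives a single two-parameter function from which the results of Ref.~\cite{LF} follow as limits.

We consider the Hamiltonian
\begin{equation}\label{H}
H=-\sum_{i=1}^L\sigma^x_i-\sum_{i=1}^{L-1}\sigma^z_i\sigma^z_{i+1}-h_1\sigma^z_1-h_L\sigma^z_L .
\end{equation}
An end is free ($f$) if its field vanishes and fixed ($\pm$) if its field is $\pm1$. These realize the three conformal boundary conditions~\cite{cardy}, and up to symmetry there are four chains: $ff$, $++$, $+f$ and $+-$. Put $g=1/8$ and $\theta=1-g$, and rescale $M=\sum_i\sigma^z_i/2$ as
\begin{equation}\label{X}
X=\frac{2M}{\Gamma(\theta)\,C^{1/2}(L/\pi)^{\theta}} ,
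\end{equation}
where $C$ is a lattice constant given below. The answer is expressed through
\begin{gather}
\Psi(a,b)=\sum_{n=0}^\infty z^{2n}\sum_{\lambda}\prod_{i=1}^nF(\ell_i),\label{Psi}\\
F(\ell)=\frac{\Gamma(a+\ell)\,\Gamma(b+\ell)}{\Gamma(a+\ell+\theta)\,\Gamma(b+\ell+\theta)} .\nonumber
\end{gather}
The inner sum is over integers $\lambda_1\ge\dots\ge\lambda_n\ge0$, with $\ell_i=\lambda_i+\theta(n-i)$. Let $\tilde\Psi$ be the same series with $F$ replaced by $F\rho$, where
\begin{equation}\label{rho}
\rho(\ell)=1+\frac{\theta g}{(\ell+q)(\ell+q-1)},\qquad q=\frac{a+b+\theta}{2}.
\end{equation}

We will prove that as $L\to\infty$ the variable $X$ converges in distribution, and with all its moments, to a limit whose generating function $\chi(z)=\langle e^{zX}\rangle$ is
\begin{align}
\chi_{ff}&=\Psi(\tfrac{11}{16},\tfrac{11}{16}),\nonumber\\
\chi_{++}&=\Psi(\tfrac7{16},\tfrac7{16})+z\,\frac{B(\frac7{16},\frac7{16})}{\Gamma(\frac78)}\,\Psi(\tfrac78,\tfrac78),\nonumber\\
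\chi_{+f}&=\Psi(\tfrac7{16},\tfrac{11}{16})+z\,\frac{B(\frac7{16},\frac{11}{16})}{\Gamma(\frac78)}\,\Psi(\tfrac78,\tfrac98),\label{main}\\
\chi_{+-}&=\tilde\Psi(\tfrac7{16},\tfrac7{16}),\qquad
\chi^{(1)}_{ff}=\tilde\Psi(\tfrac{11}{16},\tfrac{11}{16}).\nonumber
\end{align}
Here $B$ is the beta function. The first four formulas refer to ground states, and $\chi^{(1)}_{ff}$ to the first excited state of the free chain. The limiting distribution is the Fourier transform of $\chi(iz)$.

Since $F(\ell)\sim\ell^{-7/4}$, the coefficient of $z^{2n}$ in $\Psi$ or $\tilde\Psi$ is at most $\mathrm{const}^n/n!^{3/4}$. All five functions are therefore entire, and it is enough to prove convergence of the moments. Odd moments vanish by symmetry for $ff$ and $+-$. We treat the first three cases now and the last two at the end.

We first obtain the spin correlators. List the nonzero terms of $-H$ from left to right. Each squares to one, anticommutes with its neighbors in the list, and commutes with the rest. The $j$th term can thus be written $i\gamma_j\gamma_{j+1}$ using $N$ Majorana fermions, with $N=2L$, $2L+1$ and $2L+2$ for $ff$, $+f$ and $+\pm$. The ground state for $ff$, $+f$ and $++$ is the Fermi sea of this uniform chain, whose modes are $e_m(j)=\sqrt{2/D}\,\sin(\pi mj/D)$ with $D=N+1$.

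Take sites $i_1<\dots<i_n$, with $n$ even in the case $ff$. Cut the fermion chain at $t_r=2i_r-\frac12$ if the left end is free, or at $t_r=2i_r+\frac12$ if it is fixed. Add the outer cuts $t_0=\frac12$ and $t_{n+1}=N+\frac12$. Up to a phase, $\sigma^z_{i_1}\cdots\sigma^z_{i_n}$ is the product of the $\gamma_j$ over the set $S$ made of the blocks $(t_{n-1},t_n)$, $(t_{n-3},t_{n-2})$, and so on. Its expectation value is nonnegative by Griffiths' inequality. By Wick's theorem~\cite{LSM} it equals $|\det G_S|$, the minor on $S$ of
\begin{equation}\label{G}
G_{jk}=2\!\!\sum_{m\le N/2}\!\!e_m(j)e_m(k)=\frac{u(j)v(k)-v(j)u(k)}{2[\xi(j)-\xi(k)]} .
\end{equation}
Here $j$ is even, $k$ is odd, $\xi(j)=\sin^2(\pi j/2D)$, and $u,v$ are the modes with $m=\lfloor N/2\rfloor$ and $\lfloor N/2\rfloor+1$. The second equality is the Christoffel-Darboux formula.

For even $N$ we have $v(j)=(-1)^{j+1}u(j)$, so $G$ is an orthogonal matrix of Cauchy form. For odd $N$, $v$ is the zero mode and vanishes at even $j$. Appending it as a row again gives an orthogonal Cauchy matrix, with one node at infinity. Complementary minors of an orthogonal matrix have equal modulus, so $(\det G_S)^2=|\det G_S\det G_{S^c}/\det G|$. In Cauchy's product formula only the factors linking $S$ to its complement survive in this ratio:
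\begin{equation}\label{cut}
\ln\langle\sigma^z_{i_1}\cdots\sigma^z_{i_n}\rangle=-\frac12\sum_{j\in S,\,k\notin S}(-1)^{j+k}\ln|\xi(j)-\xi(k)| .
\end{equation}
A product over a cut of this kind was found for the periodic chain by Rajabpour~\cite{rajabpour}.

To take $L\to\infty$, write $\ln|\xi(j)-\xi(k)|$ as
\begin{equation*}
\ln|j-k|+\ln(j+k)+\ln(2D-j-k)-3\ln D
\end{equation*}
plus a smooth function of $(j/D,k/D)\in[0,1]^2$. The function
\begin{equation*}
\Lambda(m)=\frac14\int_0^\infty\frac{ds}{s}\left[e^{-s}-\frac{e^{-ms}}{\cosh^2(s/2)}\right]
\end{equation*}
obeys $\Lambda(m-1)+2\Lambda(m)+\Lambda(m+1)=\ln m$ for $m\ge1$, and $\Lambda(m)=\frac14\ln m+O(m^{-2})$. The alternating sum of each logarithm over the rectangle formed by two blocks therefore telescopes to the corners. Summation by parts in $j$ and in $k$ does the same for the remaining terms, up to $O(1/D)$. With $\eta_r=(-1)^{t_r+1/2}$ and $\xi_r=\xi(t_r)$, Eq.~(\ref{cut}) becomes $\frac12\sum_{r,s}(-1)^{r+s}\eta_r\eta_s\Phi_{rs}$, where
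\begin{equation*}
\Phi_{rs}\simeq\tfrac14\ln|\xi_r-\xi_s|\ \ (r\ne s),\quad \Phi_{rr}\simeq\Lambda(0)+\tfrac14\ln\xi'(t_r).
\end{equation*}
Here $r$ runs over the cuts bounding blocks of $S$, and $s$ over those bounding the other blocks. The errors are bounded uniformly, and vanish as the cuts move apart.

All interior cuts have the same $\eta$. An outer cut has that sign at a fixed end and the opposite sign at a free end. Collecting terms, with $C=2^{-1/4}e^{\Lambda(0)}$,
\begin{gather}
\langle\sigma^z_{i_1}\cdots\sigma^z_{i_n}\rangle\simeq C^{n/2}\Big(\frac\pi L\Big)^{ng}I_n\prod_r\sqrt{\xi_r(1-\xi_r)},\label{corr}\\
I_n=\prod_{r<s}(\xi_s-\xi_r)^{2g(-1)^{r+s}}\prod_r\xi_r^{a_r}(1-\xi_r)^{b_{n+1-r}} .\nonumber
\end{gather}
The exponents are $a_r=a-1$ for odd $r$ and $a_r=g-a$ for even $r$, and likewise for $b_r$. The parameter $a$ is $7/16$ if the left end is fixed and $11/16$ if it is free; $b$ is set in the same way by the right end. Equation~(\ref{corr}) is the open-chain counterpart of the Kadanoff-Ceva formula~\cite{KC}. For the conformal theory of such correlators see Ref.~\cite{BG}.

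Since $d\xi_r/di_r\simeq(\pi/L)\sqrt{\xi_r(1-\xi_r)}$, summing over sites gives
\begin{equation}\label{mom}
\frac{\langle X^n\rangle}{n!}\to\frac{J_n}{\Gamma(\theta)^n},\qquad J_n=\int_{0<\xi_1<\dots<\xi_n<1}\!\!I_n\,d^n\xi .
\end{equation}
Short distances do not spoil this limit. The ratio of the two sides of Eq.~(\ref{corr}) is bounded, and moving each site by up to a quarter of a lattice spacing changes the right side by a bounded factor. The part of the sum near the boundary of the integration region is thus bounded by a multiple of the corresponding integral. That integral is small, because $J_n$ is finite, as we show next. Terms with coincident sites are negligible, since each coincident pair contributes $L$ in place of $L^{7/4}$.

We now evaluate $J_n$ for any $0<g<1/2$ and $a,b>0$. It describes a gas of alternating charges, and alternation means that the positive and negative charges \emph{interlace}. This suggests the integral of Dixon and Anderson~\cite{DA}. For nodes $y_0<\dots<y_n$, exponents $s_j>0$, and $y_{i-1}<x_i<y_i$,
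\begin{multline}\label{DAint}
\int d^nx\,\Delta(x)\prod_{i,j}|x_i-y_j|^{s_j-1}\\
=\frac{\prod_j\Gamma(s_j)}{\Gamma(\sum_js_j)}\prod_{j<k}(y_k-y_j)^{s_j+s_k-1},
\end{multline}
where $\Delta(x)=\prod_{i<j}(x_j-x_i)$. The normalized integrand is the distribution of the roots of
\begin{equation}\label{roots}
\prod_i(t-x_i)=\sum_jw_j\prod_{k\ne j}(t-y_k)
\end{equation}
when the weights $w_j$ have the Dirichlet distribution with parameters $s_j$. We denote averages in this distribution by an overbar.

Let $P_\lambda$ be the Jack polynomials with parameter $\theta$ ($\alpha=1/\theta$ in Macdonald's notation), and put
\begin{equation*}
c_\lambda(a)=\prod_{i=1}^nB(a+\ell_i,\theta),\qquad\kappa_\lambda(a)=c_\lambda(a)/c_0(a).
\end{equation*}
Okounkov and Olshanski~\cite{OO} proved that when all $s_j=\theta$,
\begin{equation}\label{OOeq}
\overline{P_\lambda(x_1,\dots,x_n)}=\kappa_\lambda(\theta)\,P_\lambda(y_0,\dots,y_n).
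\end{equation}
If instead $y_0=0$ and $s_0=a$, the other exponents remaining $\theta$, then
\begin{equation}\label{Qa}
\overline{P_\lambda(x_1,\dots,x_n)}=\kappa_\lambda(a)\,P_\lambda(y_1,\dots,y_n).
\end{equation}
This is the eigenvalue equation of the Baxter operator for Jack polynomials~\cite{KMS}. It follows from Eq.~(\ref{OOeq}) for $a=\theta+k$ with integer $k\ge0$, because multiplying $P_\lambda$ by $\prod x_i^k$ adds $k$ to each $\lambda_i$. Both sides are rational in $a$, by Eq.~(\ref{roots}), so it holds for all $a>0$. Kernels of this type are known to intertwine Jacobi processes~\cite{assiotis}. What is needed here is their Hilbert-Schmidt norm.

For $J_{2n}$, rename the ordered points $x_1<y_1<\dots<x_n<y_n$ and introduce the density
\begin{equation*}
\mu=\Delta(x)\Delta(y)\prod_{i,j}|x_i-y_j|^{\theta-1}\prod_ix_i^{a-1}(1-y_i)^{b-1}.
\end{equation*}
Its marginals follow from Eq.~(\ref{DAint}):
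\begin{align*}
\mu_x&=c_0(b)\,\Delta(x)^{2\theta}\prod_ix_i^{a-1}(1-x_i)^{b+\theta-1},\\
\mu_y&=c_0(a)\,\Delta(y)^{2\theta}\prod_iy_i^{a+\theta-1}(1-y_i)^{b-1}.
\end{align*}
Comparing exponents, and using $\theta=1-g$, we arrive at the central identity
\begin{equation}\label{square}
I_{2n}=c_0(a)\,c_0(b)\,\frac{\mu^2}{\mu_x\,\mu_y}.
\end{equation}
Let $Q:L^2(\mu_x)\to L^2(\mu_y)$ be the average over $x$ at fixed $y$. It is a contraction with kernel $\mu/\mu_x\mu_y$, and its adjoint $Q^\dagger$ is the average over $y$ at fixed $x$. Equation~(\ref{square}) states that $J_{2n}=c_0(a)c_0(b)\,\tr Q^\dagger Q$.

By Eq.~(\ref{Qa}), $Q$ sends $P_\lambda(x)$ to $\kappa_\lambda(a)P_\lambda(y)$. By reflection, $Q^\dagger$ sends $P_\lambda(1-y)$ to $\kappa_\lambda(b)P_\lambda(1-x)$. Hence $Q^\dagger Q$ preserves the space $V_d$ of symmetric polynomials of degree at most $d$, and multiplies $P_\lambda$ by $\kappa_\lambda(a)\kappa_\lambda(b)$ up to terms of lower degree. Being self-adjoint, it also preserves the orthogonal complement $\cH_d$ of $V_{d-1}$ in $V_d$. The element $\phi_\lambda\in\cH_d$ with leading part proportional to $P_\lambda$ is then an eigenfunction with this eigenvalue. Symmetric polynomials are dense, so
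\begin{equation}\label{even}
J_{2n}=\sum_\lambda c_\lambda(a)\,c_\lambda(b).
\end{equation}

For $J_{2n+1}$ there is an extra point $x_{n+1}>y_n$, and we replace the last product in $\mu$ by $\prod_ix_i^{a-1}(1-x_i)^{b-1}$. The marginals are now
\begin{align*}
\mu_x&=c_0(\theta)\,\Delta(x)^{2\theta}\prod_ix_i^{a-1}(1-x_i)^{b-1},\\
\mu_y&=B(a,b)\,c_0(a+b)\,\Delta(y)^{2\theta}\prod_iy_i^{a+\theta-1}(1-y_i)^{b+\theta-1},
\end{align*}
and $I_{2n+1}$ is $\mu^2/\mu_x\mu_y$ times the product of their prefactors. By Eq.~(\ref{OOeq}), $Q^\dagger$ sends $P_\lambda(y)$ to $\kappa_\lambda(\theta)P_\lambda(x)$. The average $Q$ has nodes $0,y_1,\dots,y_n,1$ with exponents $a,\theta,\dots,\theta,b$. Equation~(\ref{roots}) shows that the part of top degree in $y$ is found by moving the node at $1$ to $0$. One root then sits at zero, and the two outer weights add to a single Dirichlet weight with parameter $a+b$. By Eq.~(\ref{Qa}) the eigenvalues of $QQ^\dagger$ are $\kappa_\lambda(\theta)\kappa_\lambda(a+b)$, and
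\begin{equation}\label{odd}
J_{2n+1}=B(a,b)\sum_\lambda c_\lambda(\theta)\,c_\lambda(a+b).
\end{equation}
Equations~(\ref{mom}), (\ref{even}) and (\ref{odd}) prove the first three lines of Eq.~(\ref{main}). The series resemble those of Fendley, Lesage and Saleur for \emph{unordered} charges on a circle~\cite{FLS}, but the Jack parameter here is $1-g$ instead of $g$.

We next relate $\Psi$ to the ring. Fix $p$, set $a=\nu+p$ and $b=\nu-p$, and write $\Psi_\nu$ and $F_\nu$ for $\Psi(a,b)$ and $F(0)$. Separating the terms with $\lambda_n=0$ in Eq.~(\ref{Psi}) gives the three-term relation
\begin{equation}\label{rec}
\Psi_\nu=\Psi_{\nu+1}+z^2F_\nu\Psi_{\nu+\theta},\qquad\Psi_{+\infty}=1 .
\end{equation}
This determines $\Psi$. Indeed, the difference of two solutions obeys $\delta_\nu=z^2\sum_{m\ge0}F_{\nu+m}\delta_{\nu+m+\theta}$, which is a contraction for large $\nu$. In terms of $W(\nu)=\Psi_\nu/\Gamma(a)\Gamma(b)$,
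\begin{equation}\label{Wrec}
W(\nu)=(\nu^2-p^2)\,W(\nu+1)+z^2\,W(\nu+\theta),
\end{equation}
which continues $W$ to all $\nu$.

Equation~(\ref{Wrec}) is the two-sided Laplace transform of
\begin{equation}\label{ode}
\psi''(\tau)=\left(p^2+e^\tau-z^2e^{g\tau}\right)\psi(\tau).
\end{equation}
Let $\psi(\tau;z^2)$ be the solution asymptotic to $\sqrt\pi\,e^{-\tau/4}\exp(-2e^{\tau/2})$ as $\mathrm{Re}\,\tau\to\infty$ with $|\mathrm{Im}\,\tau|<3\pi$. The functions $\psi_k=\psi(\tau+2\pi ik;z^2e^{-2\pi igk})$ are also solutions, and $\psi_1+\psi_{-1}=T(z)\psi_0$ defines the Stokes multiplier $T$~\cite{DT}. We claim that
\begin{multline}\label{contour}
4\pi^2W(\nu)=T\int_{\tau_0}^{\infty}e^{(1-\nu)\tau}\psi_0\,d\tau\\
-\sum_{k=\pm1}\int_{\tau_0}^{\infty-2\pi ik}e^{(1-\nu)\tau}\psi_k\,d\tau .
\end{multline}
By the Stokes relation, the right side is independent of $\tau_0$ and the boundary terms cancel on integrating by parts. It therefore satisfies Eq.~(\ref{Wrec}). For $1-\nu>|p|$ we may send $\tau_0\to-\infty$, and it becomes
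\begin{equation}\label{mellin}
T\,\hat\psi(z^2)-\sum_{k=\pm1}e^{2\pi ik\nu}\,\hat\psi(z^2e^{-2\pi igk}),
\end{equation}
where $\hat\psi(z^2)=\int_{-\infty}^\infty e^{(1-\nu)\tau}\psi(\tau;z^2)\,d\tau$.

It remains to check the normalization. At $z=0$ we have $\psi=2K_{2p}(2e^{\tau/2})$, $T=2\cos2\pi p$ and $\hat\psi=\Gamma(1-a)\Gamma(1-b)$, so Eq.~(\ref{mellin}) equals $4\pi^2/\Gamma(a)\Gamma(b)$ as required. For $z\ne0$ and $\nu\to+\infty$, take $\tau_0=2\ln\nu$ and run the contours first vertically and then horizontally. On them the ratio of $\psi_k$ to its value at $z=0$ tends uniformly to one. The integrals of the moduli are $O(\Gamma(\nu)^{-2})$ by Stirling's formula, and the first integral is exponentially smaller. The condition at $+\infty$ in Eq.~(\ref{rec}) is thus met, which proves Eq.~(\ref{contour}).

In the opposite limit $\nu\to-\infty$, each $\hat\psi$ is dominated by large $\tau$ and is asymptotic to its value at $z=0$. Choosing $\cos2\pi\nu=0$ in Eq.~(\ref{mellin}) leaves, for $|p|<1/4$,
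\begin{equation}\label{ring}
\lim_{m\to\infty}\Psi_{1/4-m}=T(z)/T(0),
\end{equation}
with $m$ an integer. The substitution $e^\tau=r^{16}/256$ turns Eq.~(\ref{ode}) into the radial Schr\"odinger equation with potential $r^{14}$, angular momentum $16p-\frac12$ and energy $128z^2$. Its Stokes multiplier is the Kondo partition function at $g=1/8$, by the correspondence of Refs.~\cite{DT,BLZ}, which we use only at this point. Up to the scale of $z$, Eq.~(\ref{ring}) at $p=0$ and $p=1/8$ therefore gives the two generating functions of Ref.~\cite{LF}. The chains $ff$ and $++$ belong to the same family $p=0$ as the ground state of the ring. The chain $+f$ belongs to the family $p=1/8$ of its first excited state.

Equation~(\ref{rec}) also yields the asymptotics for $z\to+\infty$, prefactor included. Define $w(\nu)=e^{-\varphi(\nu)}\in(0,1)$ by $w+z^2F_\nu w^\theta=1$, and put
\begin{equation*}
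U_\nu=(\theta+gw)^{-1/2}\exp\Big(\frac{\theta\varphi}2+\int_\nu^\infty\!\varphi\,d\nu'\Big).
\end{equation*}
Since $\varphi'=(1-w)(\ln F_\nu)'/(\theta+gw)$, we have $\varphi'=O(\nu^{-1})$ and $\varphi''=O(\nu^{-2})$ uniformly in $z$. Expand $(U_{\nu+1}+z^2F_\nu U_{\nu+\theta})/U_\nu$ in these derivatives. The term linear in $\varphi'$ cancels, leaving $1+O(\nu^{-2})$. Hence $\Psi/U$ at $\nu$ is $1+O(\nu^{-2})$ times a weighted average of its values at $\nu+1$ and $\nu+\theta$. Iterating, and using $\Psi/U\to1$ at infinity, gives $\Psi_\nu=U_\nu[1+O(1/\nu)]$ uniformly in $z$.

Now put $\zeta=z^{1/\theta}$ and $\bar\nu=\nu-g/2$. By Stirling's formula the definition of $w$ reads $\zeta w^{1/2}(1-w)^{-1/2\theta}=\bar\nu+O(1/\nu)$. Integrating by parts, we find as $z\to\infty$
\begin{equation*}
\int_\nu^\infty\!\varphi\,d\nu'=c\,\zeta-2\bar\nu-2\bar\nu\ln(\zeta/\bar\nu)+O(1/\nu)+o(1),
\end{equation*}
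with $c=B(\frac12,1-\frac1{2\theta})=B(\frac12,\frac37)$. A second use of Stirling's formula shows that $Y_\nu=2\pi\sqrt\theta\,\zeta^{2\nu-1}e^{-c\zeta}W(\nu)$ equals $1+O(1/\nu)+o(1)$ for large $\nu$. But Eq.~(\ref{Wrec}) says that $Y_\nu=Y_{\nu+\theta}+(\nu^2-p^2)\zeta^{-2}Y_{\nu+1}$. So $Y_\nu-Y_{\nu+k\theta}\to0$ for every fixed $\nu$ and $k$, and taking $k$ large gives $Y_\nu\to1$. Thus
\begin{equation}\label{asym}
\Psi(a,b)\simeq\frac{\Gamma(a)\Gamma(b)}{2\pi\sqrt\theta}\,z^{(1-a-b)/\theta}\exp\big(c\,z^{8/7}\big).
\end{equation}
With a fixed left end $a=\theta/2$, and the odd term in Eq.~(\ref{main}) doubles this result. The power of $z$ is $-3/7$, $-1/7$ and $1/7$ for $ff$, $+f$ and $++$. The exponential is common to all three, and Kasahara's Tauberian theorem~\cite{kasahara} converts it into
\begin{equation}\label{tail}
\ln\mathrm{Prob}(X>m)\simeq-\frac18\Big(\frac7{8c}\Big)^7m^8,\qquad m\to\infty .
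\end{equation}

The amplitude ratios can be read off from Eq.~(\ref{Psi}). For the free chain, with $a=b=11/16$,
\begin{equation*}
\cA_4=\frac{6\sum_{k\ge m\ge0}F(m)F(k+\theta)}{\big[\sum_{m\ge0}F(m)\big]^2}.
\end{equation*}
Adding the first few terms and replacing the rest by an integral gives $\cA_4\approx1.79$, well above the value $1.431$ on the ring~\cite{LF}.

We turn finally to the last line of Eq.~(\ref{main}). In the chains $+\pm$, the product of all terms of $-H$ that involve $\sigma^z$ is $\pm1$, and this product is the fermion parity. The ground state of $+-$ is therefore the Fermi sea with its lowest mode excited, as is the first excited state of $ff$. In both cases $N$ is even, and the excitation subtracts $4u(j)u(k)$ from $G_{jk}=u(j)u(k)/[\xi(j)-\xi(k)]$. The entries of the inverse of a Cauchy matrix sum to the difference between the sums of its two sets of nodes. The correlator of $2n$ spins is thus multiplied by
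\begin{equation}\label{factor}
1-4\sum_{j\in S}(-1)^j\xi(j)=1\mp2R+O(1/L),
\end{equation}
where $R=\sum_i(y_i-x_i)\in[0,1]$ and the upper sign is for $+-$.

Let $p_1$ denote multiplication by the sum of the variables. Inserting $R$ into Eq.~(\ref{square}) gives $c_0(a)c_0(b)$ times $\tr p_1QQ^\dagger-\tr p_1Q^\dagger Q$, so we need the diagonal elements of $p_1$. With $\Omega_\lambda=P_\lambda/P_\lambda(1,\dots,1)$ and $E=\sum_i\partial_i$, the Pieri formulas~\cite{pieri} are
\begin{gather*}
p_1\Omega_\lambda=\sum_iA^+_i(\lambda)\,\Omega_{\lambda+\epsilon_i},\quad
E\,\Omega_\lambda=\sum_i\ell_iA_i^-(\lambda)\,\Omega_{\lambda-\epsilon_i},\\
A^\pm_i(\lambda)=\prod_{j\ne i}\frac{\ell_i-\ell_j\pm\theta}{\ell_i-\ell_j},
\end{gather*}
where $\epsilon_i$ is the $i$th unit vector. Coefficients of terms that are not partitions vanish.

On polynomials $Q=\hat\kappa(a)$ and $Q^\dagger=e^{-E}\hat\kappa(b)e^{E}$, where $\hat\kappa$ multiplies $\Omega_\lambda$ by $\kappa_\lambda$. Also $\kappa_\lambda(a)/\kappa_{\lambda-\epsilon_i}(a)=(a+\ell_i-1)/(a+\ell_i-1+\theta)$. Solving the eigenvalue equation of $Q^\dagger Q$ one degree below the top gives
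\begin{gather*}
\phi_\lambda=\Omega_\lambda-\sum_i\alpha_i(\lambda)\,\Omega_{\lambda-\epsilon_i}+\dots,\\
\alpha_i(\lambda)=\ell_iA^-_i(\lambda)\,\frac{a+\ell_i-1}{2(\ell_i+q-1)} .
\end{gather*}
Other terms of that degree are absent for generic $a,b$, where the eigenvalues involved are distinct, and hence always by continuity. The eigenfunction $Q\phi_\lambda/\kappa_\lambda(a)$ of $QQ^\dagger$ has the same form, with $a+\theta$ in place of $a$ in the numerator of $\alpha_i$.

Subtract $\sum_iA_i^+\phi_{\lambda+\epsilon_i}$ from $p_1\phi_\lambda$ and read off the coefficient of $\Omega_\lambda$. This gives the diagonal element of $p_1$ as $\sum_i[A_i^+(\lambda)\alpha_i(\lambda+\epsilon_i)-A_i^+(\lambda-\epsilon_i)\alpha_i(\lambda)]$. Inserting $R$ therefore multiplies each term of Eq.~(\ref{even}) by
\begin{multline*}
R_\lambda=\frac\theta2\sum_i\bigg[\frac{(\ell_i+1)A_i^+(\lambda)A_i^-(\lambda+\epsilon_i)}{\ell_i+q}\\
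-\frac{\ell_iA_i^+(\lambda-\epsilon_i)A_i^-(\lambda)}{\ell_i+q-1}\bigg].
\end{multline*}
These terms are the residues at $\omega=\ell_i$ and $\omega=\ell_i-1$ of
\begin{equation*}
\frac{\omega+1}{2g(\omega+q)}\bigg\{\prod_j\Big[1+\frac{\theta g}{(\omega-\ell_j)(\omega-\ell_j+1)}\Big]-1\bigg\}.
\end{equation*}
This function decays as $\omega^{-2}$, and its only other pole is at $\omega=-q$. Hence
\begin{equation}\label{Rl}
1+\frac{2g}{q-1}\,R_\lambda=\prod_i\rho(\ell_i).
\end{equation}
The coefficient $2g/(q-1)$ is $-2$ for $a=b=7/16$ and $+2$ for $a=b=11/16$. These are exactly the two values in Eq.~(\ref{factor}), and the proof of Eq.~(\ref{main}) is complete. In both cases $\Psi(a+1,a+1)\le\tilde\Psi(a,a)\le3\Psi(a,a)$ for real $z$, because $\rho(\ell)\ge1$ for $\ell\ge1$, $\rho\ge0$ on the allowed $\ell$, and $R\le1$. The tail (\ref{tail}) therefore holds for these states too.

Together with the ring, Eq.~(\ref{main}) gives the ground-state order parameter distribution for periodic, antiperiodic, free, fixed and mixed boundary conditions. The method does not cover a finite block inside a longer chain. Equation~(\ref{square}) requires the exponents of the two kinds of charge at each end to sum to $g-1$, which holds at a physical boundary but fails at the edge of a block.

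\begin{thebibliography}{99}
\bibitem{binder} K. Binder, Z. Phys. B {\bf 43}, 119 (1981); A. D. Bruce, J. Phys. C {\bf 14}, 3667 (1981).
\bibitem{eisler} V. Eisler, Z. R\'acz and F. van Wijland, Phys. Rev. E {\bf 67}, 056129 (2003).
\bibitem{LF} A. Lamacraft and P. Fendley, Phys. Rev. Lett. {\bf 100}, 165706 (2008).
\bibitem{AY} P. W. Anderson and G. Yuval, Phys. Rev. Lett. {\bf 23}, 89 (1969).
\bibitem{groha} S. Groha, F. H. L. Essler and P. Calabrese, SciPost Phys. {\bf 4}, 043 (2018).
\bibitem{collura} M. Collura, SciPost Phys. {\bf 7}, 072 (2019).
\bibitem{albert} J. Albert, M. Forslund and A. Homrich, arXiv:2611.33272.
\bibitem{cardy} J. L. Cardy, Nucl. Phys. B {\bf 324}, 581 (1989).
\bibitem{LSM} E. Lieb, T. Schultz and D. Mattis, Ann. Phys. {\bf 16}, 407 (1961); P. Pfeuty, Ann. Phys. {\bf 57}, 79 (1970).
\bibitem{rajabpour} M. A. Rajabpour, arXiv:2609.27909 and arXiv:2610.08591. For minors of the open-chain matrix see also arXiv:2609.27537.
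\bibitem{KC} L. P. Kadanoff and H. Ceva, Phys. Rev. B {\bf 3}, 3918 (1971).
\bibitem{BG} T. W. Burkhardt and I. Guim, Phys. Rev. B {\bf 47}, 14306 (1993).
\bibitem{DA} A. L. Dixon, Proc. London Math. Soc. (2) {\bf 3}, 206 (1905); G. W. Anderson, Forum Math. {\bf 3}, 415 (1991); P. J. Forrester, \emph{Log-Gases and Random Matrices} (Princeton, 2010), Ch.~4.
\bibitem{OO} A. Okounkov and G. Olshanski, Math. Res. Lett. {\bf 4}, 69 (1997), Sec.~6.
\bibitem{KMS} V. B. Kuznetsov, V. V. Mangazeev and E. K. Sklyanin, Indag. Math. {\bf 14}, 451 (2003).
\bibitem{assiotis} T. Assiotis, arXiv:1609.03764; see also Y. Kawamoto and G. Shibukawa, arXiv:2505.23139. The diagonalization of alternating conditional averages by polynomials is familiar from P. Diaconis, K. Khare and L. Saloff-Coste, Statist. Sci. {\bf 23}, 151 (2008).
\bibitem{FLS} P. Fendley, F. Lesage and H. Saleur, J. Stat. Phys. {\bf 79}, 799 (1995).
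\bibitem{DT} P. Dorey and R. Tateo, Nucl. Phys. B {\bf 563}, 573 (1999).
\bibitem{BLZ} V. V. Bazhanov, S. L. Lukyanov and A. B. Zamolodchikov, J. Stat. Phys. {\bf 102}, 567 (2001).
\bibitem{kasahara} Y. Kasahara, J. Math. Kyoto Univ. {\bf 18}, 209 (1978).
\bibitem{pieri} R. P. Stanley, Adv. Math. {\bf 77}, 76 (1989); M. Lassalle, C. R. Acad. Sci. Paris S\'er. I {\bf 310}, 253 (1990); G. Shibukawa, SIGMA {\bf 16}, 118 (2020).
\end{thebibliography}

\end{document}
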